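\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\newcommand{\Z}{\mathbf Z}
\newcommand{\Q}{\mathbf Q}
\newcommand{\FF}{\mathbf F}
\newcommand{\TT}{\mathbf T}
\newcommand{\mc}{\mathcal}
\newcommand{\mk}{\mathfrak}
\newcommand{\SL}{\mathrm{SL}_2}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Fr}{\mathrm{Frob}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}

\title[Discriminants of Fourier coefficients $\bmod\,\ell$]{On the discriminants of the Fourier coefficients of Siegel modular forms $\bmod\,\ell$ in odd degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

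\begin{document}

\begin{abstract}
Let $F$ be a Siegel modular form of odd degree $n\ge3$ which is non-singular modulo a prime above $\ell>2$. B\"ocherer and Das showed that $\gg x/(\log x)^{\beta}$ discriminants up to $x$ carry a Fourier coefficient of $F$ which does not vanish modulo this prime, for some $0<\beta\le3/4$. For $(n,\ell)\neq(3,3)$ we determine the best exponent. It is $1/2$ for an explicit family of forms governed by spinor genera, and it is arbitrarily small for all other forms. We prove the latter bound also for odd square-free discriminants, in every level, as soon as one such discriminant occurs. Over $\mathbf C$ we obtain a positive proportion.
\end{abstract}
\maketitle

\section{Introduction}

This article is about the number of discriminants at which a Siegel modular form has a non-zero Fourier coefficient $\bmod\,\ell$. In degree one, Serre \cite{Se1} proved that almost all coefficients vanish $\bmod\,\ell$. Bella\"iche and Soundararajan \cite{BS} showed that for a non-constant form the number of the others up to $x$ is asymptotic to $cx(\log\log x)^h/(\log x)^{\alpha}$, with $\alpha>0$.

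Now let $n\ge3$ be odd, let $F\in M^n_k(\Gamma_1(N))$ have its coefficients in the ring of integers of a number field, and let $\mk l$ be a prime above an odd prime $\ell$. For half-integral $T>0$ put $d(T)=\frac12\det(2T)$, and set
\begin{align*}
\pi_F(x)&=\{d\le x \mid d=d(T)\text{ for some }T>0\text{ with }a_F(T)\not\equiv0\bmod\mk l\},\\
\Pi_F(x)&=\{d\in\pi_F(x)\mid d\text{ odd and square-free}\}.
\end{align*}
Suppose that $F$ is non-singular $\bmod\,\mk l$, that is, $\pi_F(x)\ne\emptyset$ for large $x$. B\"ocherer and Das \cite[Theorem 4.9]{BD} proved that
\begin{equation}\label{old}
\#\pi_F(x)\gg x/(\log x)^{\beta(F)}\qquad\text{for some }0<\beta(F)\le3/4.
\end{equation}
They obtained the same bound for $\Pi_F(x)$ when $N=1$, $k\ge(n+3)/2$ and $\ell$ is large in terms of $F$. Over $\mathbf C$, the bound $x^{1-\epsilon}$ of \cite{BD2} for odd square-free discriminants has been raised to $x/\sqrt{\log x}$; see Anamby--Das \cite{AD} and, for sign changes, Das--Sarkar \cite{DS}. All these results use a single Fourier--Jacobi coefficient. By Serre's theorem, such an argument always loses a power of $\log x$ modulo $\ell$.

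We show that the loss is in general not a feature of $F$. Let $(n,\ell)\ne(3,3)$. We say that $F$ is of \emph{spinor type} $\bmod\,\mk l$ if, on every positive definite genus, $a_F(T)\bmod\mk l$ depends only on the spinor genus of $T$, and its values on the spinor genera add up to $0$. Our main result, Theorem~\ref{main}, states that
\begin{equation}\label{new}
\#\pi_F(x)\ \begin{cases}\ \asymp x/\sqrt{\log x}&\text{if $F$ is of spinor type},\\ \ \gg_\epsilon x/(\log x)^{\epsilon}\ \text{ for every }\epsilon>0&\text{otherwise.}\end{cases}
\end{equation}
Both cases occur in every odd degree $n\ge 3$ (Example~\ref{example}). The theorem also states that, for all $k$ and $N$,
\begin{equation}\label{newsf}
\#\Pi_F(x)\gg_\epsilon x/(\log x)^{\epsilon}\qquad\text{for every }\epsilon>0,
\end{equation}
provided only that one odd square-free discriminant occurs $\bmod\,\mk l$. This hypothesis is clearly necessary. By \cite{BD2} it holds in the range of $N,k,\ell$ treated in \cite{BD}. Over $\mathbf C$, under the corresponding hypothesis and for $k\ge(n+3)/2$, we get $\gg x$ odd square-free discriminants (Corollary~\ref{complex}).

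The exponents in \eqref{new} and \eqref{newsf} are optimal. It is natural to expect the bound $\gg x$ in place of $x/(\log x)^\epsilon$ also $\bmod\,\ell$. We prove this in two of the three cases of our argument, but not in the third; see Remark~\ref{open}. We say nothing about even $n$, about $\ell=2$, or about $(n,\ell)=(3,3)$.

Let us describe the proof, which uses all the Fourier--Jacobi coefficients at once. If their theta components contain systems of Hecke eigenvalues with arbitrarily small exponent $\alpha$, we are done. If not, we show that under suitable local conditions either the theta components are dihedral, or $a_F(T)\bmod\mk l$ depends only on the genus of $T$. In both situations the Galois groups involved are nearly abelian, and we can use a form of the Chebotarev theorem which is uniform in the index of the Fourier--Jacobi coefficient. Section~\ref{ellsec} contains the results on elliptic modular forms, and section~\ref{siegelsec} applies them.

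Several ideas are borrowed. The use of primitive theta components comes from \cite{BD2}, and that of pseudo-characters from \cite{Be,BS}. Lemma~\ref{ihara} is an argument of Ihara's type, close to the treatment of genus subgroups by Vatsal \cite{Va}. The second moment over many quadratic fields is in the spirit of Green--Soundararajan \cite{GS}. The special behaviour of theta series of spinor genera is classical; see \cite{SP}.

\section{Setting and notation}\label{prelim}

Throughout, $n\ge3$ is odd, $\kappa=k-(n-1)/2$, $G=\Gal(\overline\Q/\Q)$, and $p,q,r$ denote primes. As in \cite{BD}, the group $\Gamma^n_1(N)$ is defined by $C\equiv0$ and $\det A\equiv\det D\equiv1\bmod N$. We extend $\mk l$ to $\overline\Q$ and call its residue field $\FF$. Implied constants may depend on $F$, on $\mk l$ and on the class $\mc C$ defined below.

\subsection{Lattices}
A lattice carries a positive definite quadratic form $Q$, with bilinear form $(x,y)=Q(x+y)-Q(x)-Q(y)$. It is integral if $Q$ is $\Z$-valued. As $n$ is odd, $a_F(T)$ depends only on the isometry class of the lattice $L$ with matrix $T$. We write $a_F(L)$ for it, $a(L)\in\FF$ for its reduction, and $d(L)=d(T)$. We put $a(L)=0$ if $L$ is not integral.

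For $S$ of rank $n-1$, let $d(S)=\det(2S)$ and let $\chi_S$ be the quadratic character of discriminant $(-1)^{(n-1)/2}d(S)$. The \emph{corank} of $L$ at an odd prime $r$ is the dimension of the radical of $L/rL$. If $r\,\|\,d(L)$, then $L_r=S_r\perp\Z_rz$ with $S_r$ unimodular. The \emph{sign} of $L$ at $r$ is then $\varepsilon_r(L)=\chi_{S_r}(r)$.

A \emph{class} $\mc C$ consists of a finite set $\Sigma$ of primes, containing those dividing $6\ell N$, and an isometry class of $\Z_q$-lattices of rank $n$ for each $q\in\Sigma$. An integral lattice is \emph{admissible} for $\mc C$ if it has these completions and has corank at most $1$ outside $\Sigma$. Then $d(L)=\mk em$, where $\mk e$ depends only on $\mc C$ and $m$ is prime to $\Sigma$.

Let $\mc S(\mc C)$ be the set of admissible $L$ with $a(L)\ne0$, and let $\mc S^*(\mc C)$ be the subset where $m$ is square-free. For $L\in\mc S^*(\mc C)$, the \emph{refinement} $\mc C[L]$ is the class given by the completions of $L$ at $\Sigma$ and at the primes dividing $d(L)$.

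\subsection{Theta components}
Let $W$ be a positive definite space of dimension $n-1$. For $t>0$, let $Q_t$ be the form on $W\perp\Q z$ with $Q_t(z)=t$. For a $\Z$-lattice $\Lambda\subset W\oplus\Q z$ put
\[
h[\Lambda](\tau)=\sum_{t>0}a(\Lambda,Q_t)\,e(t\tau).
\]
Suppose that $\Lambda=S+\Z(\mu+z)$ with $S\subset W$ integral and $\mu\in S^\#/S$. Then $d(\Lambda,Q_t)=d(S)t$. Apart from the constant term, $h[\Lambda]$ is the reduction of the theta component $h_\mu$ of the Fourier--Jacobi coefficient of $F$ of index $S$. This is a modular form of weight $\kappa$ and level dividing $2Nd(S)$; see \cite{Zi}. Every other non-zero $h[\Lambda]$ arises from one of these by rescaling $\tau$.

The isometry class of $(\Lambda_q,Q_t)$ is constant for
\begin{equation}\label{nbhd}
t\in t_0\,(1+8q\,d(S)\Z_q),
\end{equation}
because then $t/t_0$ is the square of a unit congruent to $1$ modulo $d(S)$. We always restrict the sum to such a set at some primes, which removes the constant term.

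Let $r\nmid2N$, and let the component $\mu_r\in S_r^\#/S_r$ vary while the others are fixed. Then the $h_\mu$ transform under $\SL(\Z_r)$ by the Weil representation. The Weyl element $w_r$ acts by the finite Fourier transform. The matrix $\mathrm{diag}(u,u^{-1})$ acts by $\mu_r\mapsto u^{\pm1}\mu_r$, multiplied by the Jacobi symbol of $u$ modulo $|S_r^\#/S_r|$. This remains true if we form linear combinations, or restrict $t$, at primes other than $r$. We call any system so obtained a \emph{family} at $r$.

\subsection{The Chebotarev theorem}
Let $E/\Q$ be Galois, and abelian over a subfield $K$ of degree at most $4$. Let $Z\ge3$ bound the discriminant of $K$ and the norm of the conductor of $E/K$. Let $C$ be a conjugacy class meeting $\Gal(E/K)$. By Thorner--Zaman \cite[Theorem 1.4]{TZ}, there is an absolute constant $c$ such that, for $y\ge Z^c$,
\begin{equation}\label{cheb}
\#\{r\le y\mid\Fr_r\in C\}\asymp\frac{|C|}{[E:\Q]}\bigl(\mathrm{Li}(y)-\theta_1\mathrm{Li}(y^{\beta_1})\bigr).
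\end{equation}
Here $\theta_1\in\{0,\pm1\}$, and $\beta_1$ is a possible exceptional zero attached to a real character of $\Gal(E/K)$. Since $1-\beta_1\gg Z^{-O(1)}$ by \cite{St}, the count is always $\gg Z^{-O(1)}y/\log y$.

\section{Elliptic modular forms}\label{ellsec}

\subsection{Operators at one prime}
The group $\SL(\mathbf A_f)$ acts on the forms of weight $\kappa$ and all congruence levels. For $r\ne\ell$, the subgroup $\SL(\Q_r)$ preserves the $\mk l$-integrality of Fourier expansions. Indeed, this is clear for upper unipotent matrices and holds for $\SL(\Z_r)$ by \cite[VII, 3.12]{DR}, and these generate. So $\SL(\Q_r)$ acts on the reductions.

Restricting the exponents by a congruence condition at $r$ is a linear combination of upper unipotent elements. Rescaling $\tau$ conjugates the action by a diagonal matrix. A form is \emph{spherical} at $r$ if $\SL(\Z_r)$ fixes it. The level of a reduced form means the level of a lift, and newforms include Eisenstein series. We rescale freely to make the exponents integral, and write $T_r=U_r+\delta_rB_r$, where $f|B_r=f(r\tau)$ and $\delta_r=r^{\kappa-1}\langle r\rangle$.

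\begin{lem}\label{basic}
Let $r\ne\ell$, and let $f$ be a reduced form without constant term.

(a) If $f$ is spherical at $r$ and all its exponents are divisible by $r$, then $f=0$.

(b) If $f$ has level $\Gamma_1(r)$ at $r$ and its exponents have bounded $r$-adic valuation, then $f=0$.
\end{lem}
\begin{proof}
In (a), $f$ is fixed by $\SL(\Z_r)$ and by $\left(\begin{smallmatrix}1&1/r\\0&1\end{smallmatrix}\right)$, hence by $\SL(\Q_r)$. So its exponents are divisible by every power of $r$. For (b), the eigenvalues of $U_r$ in this level are algebraic integers dividing a power of $r$, by newform theory. Hence $U_r$ is injective on the reductions.
\end{proof}

\subsection{Hecke algebras}
Let $\ell\mid M$. We call $g$ \emph{sieved} if it is the reduction of a form $\tilde g\in M_\kappa(\Gamma_1(M))$ whose exponents are all prime to $M$. Let $g\neq0$, and let $A$ be the $\FF$-algebra generated by the $T_r$ and $\langle r\rangle$, $r\nmid M$, acting on the Hecke module of $g$. The Galois representations $\rho_f$ of the newforms $f$ occurring in $\tilde g$ give continuous maps $\sigma\mapsto T_\sigma,\delta_\sigma$ from $G$ to $A$. They take $\Fr_r$ to $T_r$ and $\delta_r$, and satisfy
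\begin{equation}\label{pseudo}
T_\sigma T_{\sigma'}=T_{\sigma\sigma'}+\delta_\sigma T_{\sigma^{-1}\sigma'}.
\end{equation}
A system of eigenvalues $\bmod\,\mk l$ is identified with its semisimple representation $\bar\rho$. We let $\alpha(\bar\rho)$ be the density of the primes with $\mathrm{tr}\,\bar\rho(\Fr_r)=0$.

\begin{lem}\label{span}
(a) The products $T_{\sigma_1}T_{\sigma_2}$ span $A$. For $0\ne g'\in Ag$ there are $\sigma_1,\sigma_2$ with $a_1(T_{\sigma_1}T_{\sigma_2}g')\ne0$.

(b) If $\bar\rho$ occurs in $g$, then $a_m(g)\ne0$ for $\gg_g x/(\log x)^{\alpha(\bar\rho)}$ square-free $m\le x$.
\end{lem}
\begin{proof}
By \eqref{pseudo}, the elements $\delta_\sigma T_{\sigma'}=T_\sigma T_{\sigma\sigma'}-T_{\sigma^2\sigma'}$ span an algebra, which must be $A$. Since $T_1=2$ and $a_m(g')=a_1(T_mg')$ for $(m,M)=1$, we get (a).

For (b), which is essentially in \cite{BS}, let $b\le x^{1/10}$ be a product of distinct primes not dividing $M$ at which $\bar\rho$ has non-zero trace. Then $T_bg\ne0$. So $a_{br_1r_2}(g)\ne0$ for all distinct $r_1,r_2\nmid bM$ in two Frobenius classes of a fixed field. Take $x^{1/10}<r_1\le x^{1/5}$ and $x^{1/2}<r_2\le x/(br_1)$. This gives $\gg(x/\log x)\sum1/b\gg x/(\log x)^{\alpha(\bar\rho)}$ distinct integers.
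\end{proof}

Extend $\sigma\mapsto T_\sigma$ linearly to $A[G]$. Let $R$ be the quotient of $A[G]$ by the ideal of those $x$ with $T_{xy}=0$ for all $y$. By \eqref{pseudo}, $\sigma^\iota=\delta_\sigma\sigma^{-1}$ defines an anti-involution of $R$ with $x+x^\iota=T_x$. Let $E_g$ be the fixed field of the kernel of $G\to R^\times$. It is unramified outside $M$, and $T_\sigma$ depends only on $\sigma|_{E_g}$.

\begin{lem}\label{field}
(a) The upper ramification breaks of $E_g$ at $q$ are bounded in terms of $\kappa$, $q$ and $v_q(M)$.

(b) If $T_\sigma=0$ outside $G_K$ for a quadratic field $K$, then $E_g/K$ is abelian.

(c) If $T_\gamma=0$ for a central element $\gamma$ of $\Gal(E_g/\Q)$, then $E_g/\Q$ is abelian.
\end{lem}
\begin{proof}
(a) Let $R_0\subset\prod_fM_2(\overline\Q_\ell)$ be the ring generated by $G$ and the $\ell$-adic Hecke algebra of $\tilde g$. As a left $G$-module it is a lattice in a sum of copies of the $\rho_f$, and $G$ acts on $R$ through its action on $R_0/\ell R_0$. For $q\ne\ell$ the claim follows because the conductors of the $\rho_f$ divide $M$ \cite{Ca}.

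At $\ell$, the $\rho_f$ become semistable, with Hodge--Tate weights $0$ and $\kappa-1$, over an extension depending only on $v_\ell(M)$. This follows from \cite{Sa}, since there are finitely many inertial types of bounded conductor. Caruso and Liu \cite[Theorem 1.3]{CL} bound the breaks of any quotient of lattices in a semistable representation, killed by $\ell$, in terms of the base field and the Hodge--Tate weights.

(b) For $\sigma\notin G_K$ and $\sigma'\in G_K$ we have $\sigma^\iota=-\sigma$ and $(\sigma\sigma')^\iota=-\sigma\sigma'$. Hence $\sigma\sigma'\sigma^{-1}=\sigma'^\iota$. So $\iota$ is also multiplicative on the image of $G_K$, which is therefore abelian.

(c) If $T_x=0$, then $2x\gamma=x\gamma+\gamma x=T_{x\gamma}\in A$. Hence $R=A+A\gamma^{-1}$ is commutative.
\end{proof}

The next lemma is needed only for $n=3$.

\begin{lem}\label{cube}
Let $\ell\ge5$, let $A'$ be a finite-dimensional local $\FF$-algebra, and let $\rho\colon G\to\mathrm{GL}_2(A')$ have finite image. Suppose that $\bar\rho$ is irreducible and induced from a quadratic field $K$. Let $H\subset G_K$ be normal in $G$ and contain an element of projective order at least $4$ under $\bar\rho$. Suppose that $(\mathrm{tr}\,\rho(\sigma))^3=0$ on a coset $\sigma_0H$ with $\sigma_0\notin G_K$. Then the ideal $I$ generated by the traces outside $G_K$ satisfies $I^3=0$.
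\end{lem}
\begin{proof}
Choose $s\in H$ and a basis with $\rho(s)=\mathrm{diag}(u_1,u_2)$, where $u_i\in\FF$ and $u_1/u_2=u^2$ has order at least $4$. Outside $G_K$ the matrices $\bar\rho(\sigma)$ are antidiagonal. Let $J$ be the ideal generated by the diagonal entries of $\rho(\sigma_0H)$. Modulo $J$ the group $H$ is diagonal, so $G$ is monomial. Hence $I\subset J$.

Let $\sigma_1,\sigma_2,\sigma_3\in\sigma_0H$. Up to a unit and modulo $J^3$, the trace of $\sigma_1s^{j_1}\sigma_2s^{j_2}\sigma_3s^{j_3}\in\sigma_0H$ equals $\sum_i(a_iz_i+d_iz_i^{-1})$. Here $a_i,d_i$ are fixed unit multiples of the diagonal entries of $\rho(\sigma_i)$, and
\[
z_1=u^{j_1-j_2+j_3},\qquad z_2=u^{j_1+j_2-j_3},\qquad z_3=u^{-j_1+j_2+j_3}.
\]
The cube of this sum lies in $J^5$. The distinct monomials in the $z_i$ which occur in it are distinct characters of $(j_1,j_2,j_3)$. So the coefficient of each $z_1^{\pm1}z_2^{\pm1}z_3^{\pm1}$ lies in $J^5$. Thus $6J^3\subset J^5$, and $J^3=0$.
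\end{proof}

\subsection{Families of theta components}
In this subsection $r\nmid6\ell N$.

\begin{lem}\label{weil}
Let $(h_\mu)$ be a family at $r$.

(a) Suppose that $|S_r^\#/S_r|=r$ and $h_\mu+h_{-\mu}\ne0$ for some $\mu$. Then $h_0$ has a non-zero coefficient at which $t$ is an $r$-adic unit.

(b) Suppose that $S_r=S''\perp\Z_rr^\lambda w$, where $S''$ is unimodular, $Q(w)$ is a unit and $\lambda\ge1$. Index the family by $\mu=xw$, $x\in r^{-\lambda}\Z_r/r^\lambda\Z_r$. If $x-x'\in r^{\lambda-1}\Z_r$, then $h_x-h_{x'}$ lies in the span of the $\SL(\Z_r)$-translates of the $h_y$ with $y$ a generator.
\end{lem}
\begin{proof}
(a) The form $h_0|w_r$ is a non-zero multiple of $\sum h_\mu$. Different pairs $\pm\mu$ have different exponents modulo $\Z_r$, so $h_0\ne0$. Suppose that all its exponents are divisible by $r$. Then it is fixed by the upper unipotents over $r^{-1}\Z_r$ and the lower ones over $r\Z_r$. The group they generate contains all $\mathrm{diag}(u,u^{-1})$ with $u\in\Z_r^\times$. But these act on $h_0$ by $(\frac ur)$, a contradiction.

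(b) Only the $h_y$ with $y$ a generator appear in $(h_x-h_{x'})|w_r$.
\end{proof}

Now fix the data away from $r$, and regard $h[\Lambda]$ as a function of a $\Z_r$-lattice $\Lambda\subset W_r\oplus\Q_rz$. For a unimodular lattice $S\subset W_r$ and $\phi\in\Hom(W_r,\Q_r)$ put
\[
\Lambda(S,\phi)=\{y+\phi(y)z\mid y\in S\}+\Z_r\,rz.
\]
We call $h$ \emph{flat} at $r$ if, for all $S$ and all $\phi\in\Hom(S,\Z_r)$, the exponents of $h[\Lambda(S,\phi)]-h[\Lambda(S,0)]$ have bounded $r$-adic valuation. The lattices $\Lambda(S,\phi)\ne\Lambda(S,0)$ in this definition are the lattices $S'+\Z_r(\mu+z)$ with $[S:S']=r$ and $\mu\in S\setminus S'$. For such $S'$ the form
\[
O(S')=\sum_{\mu\in S/S'}h[S'+\Z_r(\mu+z)]
\]
is spherical at $r$, since $S$ is unimodular. Below, $\Tr$ is the trace to $\SL(\Z_r)$ from a subgroup of index $r+1$.

\begin{lem}\label{hyp}
Let $h$ be flat at $r$. Let $S=(\Z_rx+\Z_ry)\perp S''$ be unimodular, where $x,y$ is a hyperbolic pair, and put $\tilde S=(\Z_rrx+\Z_rr^{-1}y)\perp S''$. Then $h[\Lambda(S,0)]$ and $h[\Lambda(\tilde S,0)]$ have the same coefficients at all $t$ with $v_r(r^2t)=1$.
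\end{lem}
\begin{proof}
The forms $f=h[\Lambda(S,0)](r^2\tau)$ and $\tilde f=h[\Lambda(\tilde S,0)](r^2\tau)$ are spherical. Put $P=f|U_r^2$ and $\tilde P=\tilde f|U_r^2$. Let $S'=S\cap\tilde S$ and $O=O(S')$, formed inside $S$. Let $h_{i,j}$, for $i,j\bmod r$, be the component of the family of $S'$ at $ix+jy/r$. By flatness and Lemma~\ref{basic}(b), $h_{i,0}=P$ and $h_{0,j}=\tilde P$ for $i,j\ne0$. Therefore
\[
\sum_ie(i/r)h_{i,0}=O-rP.
\]
Apply $w_r$, and keep only the $r$-integral exponents. The left side becomes $\sum_ih_{i,\pm1}$, and then $h_{0,\pm1}=\tilde P$. The right side becomes $O-(\Tr P-P)$. So $P-\tilde P$ is spherical.

With $f_0=f-\tilde f$ we have $P-\tilde P=T_r^2f_0-\delta_rf_0-(\delta_rT_rf_0)|B_r$. Hence the last term is spherical, and $T_rf_0=0$ by Lemma~\ref{basic}(a). For $r\nmid m$ this gives $a_{rm}(f_0)=0$.
\end{proof}

\begin{lem}\label{anis}
Let $h$ be flat at $r$, let $W_r$ be an anisotropic plane with unimodular lattice $S$, and let $r\equiv-1\bmod\ell$. Then $T_r\sum_{[S:S']=r}O(S')=0$.
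\end{lem}
\begin{proof}
Take two sublattices $S',S'_1$ of index $r$. Put $O=O(S')-O(S_1')$ and $P=h[S'+\Z_rz]-h[S_1'+\Z_rz]$. Both sublattices are as in Lemma~\ref{weil}(b) with $\lambda=1$. So $P$ has level $\Gamma_0(r^2)$ at $r$, and the Weil representation shows that its trace to $\Gamma_0(r)$ is $O$. By flatness and Lemma~\ref{basic}(b), $P|U_r=O|U_r$.

The form $P(\tau/r)$ is fixed by $\Gamma_0(r)\cap\Gamma^0(r)$. We compute its trace to $\SL(\Z_r)$ in two ways. Passing through $\Gamma^0(r)$ gives $\Tr\,O(\tau/r)$. Passing through $\Gamma_0(r)$ gives
\[
\Tr(rP|U_r)=\Tr(rO|U_r)=\Tr\sum_{b\bmod r}O\Bigl(\frac{\tau+b}r\Bigr)=r\,\Tr\,O(\tau/r).
\]
Since $r\not\equiv1\bmod\ell$, we get $rT_rO=\Tr\,O(\tau/r)=0$. Thus $T_rO(S')$ does not depend on $S'$. The number of sublattices is $r+1\equiv0\bmod\ell$.
\end{proof}

\section{Siegel modular forms}\label{siegelsec}

\subsection{Passing to elliptic modular forms}

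\begin{lem}\label{hyperplane}
Let $L$ be integral, of corank at most $1$ outside a finite set $\Sigma\ni2$.

(a) There are primitive sublattices $S\subset L$ of rank $n-1$, arbitrarily close to prescribed non-degenerate ones at the primes of $\Sigma$, with $d(S)=Dp$. Here $D$ is supported on $\Sigma$, and $p\notin\Sigma$ is a prime not dividing $d(L)$.

(b) Let $L$ be admissible for $\mc C$, and drop the prescription at $\Sigma$. Then we can take $D$ to depend only on $\mc C$, and at least $\Delta^{0.95}$ primes $p\le\Delta$ occur if $\Delta\ge(2d(L))^{C}$ with $C$ large.
\end{lem}
\begin{proof}
For primitive $v\in\Hom(L,\Z)$ we have $d(\ker v)=Q^*(v)$, where $Q^*$ is the adjugate form. It is non-zero modulo every $q\notin\Sigma$. Take $v_1$ close to the prescribed functionals, and let $D$ be the $\Sigma$-part of $Q^*(v_1)$. Take $v_2$ independent of $v_1$, with $Q^*(v_2)$ prime to $Q^*(v_1)/D$. If $M$ is a high power of $\prod_{q\in\Sigma}q$, the binary form $Q^*(xv_1+yMv_2)/D$ is integral and primitive. Each large prime which it represents gives a lattice $S$ as in (a).

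For (b), use a reduced basis of $L$ and let $D$ be the content of $Q^*$. We can choose $v_1$ and $M$ bounded and $v_2\ll d(L)^{O(1)}$. Now apply \eqref{cheb} to the ring class field of the binary form.
\end{proof}

A \emph{detecting form} for $\mc C$ is a sieved form with a lift whose $m$-th coefficient is an $\mk l$-integral combination of numbers $a_F(L)$, with $L$ admissible and $d(L)=\mk em$.

Let $L\in\mc S(\mc C)$ with $d(L)=\mk em_0$. Take $S$ and $p$ as in Lemma~\ref{hyperplane}(b), and write $L=S+\Z(\mu+z)$. Then $\mu_p\ne0$. Let $\mu^{(\nu)}$ be obtained from $\mu$ by multiplying $\mu_p$ by $\nu\in(\Z/p)^\times$. With $M_0=8D\prod_{q\in\Sigma}q$, put
\[
g=g(L,p)=\sum_{m\equiv m_0\,(M_0)}\ \sum_\nu\psi(\nu)\,a\bigl(S+\Z(\mu^{(\nu)}+z),Q_{\mk em/Dp}\bigr)e(m\tau).
\]
Here $\psi$ is a character modulo $p$, either trivial or of order $2^{v_2(p-1)}$. Only $\nu=\pm1$ contribute to $a_{m_0}(g)$, so we can choose $\psi$ with $a_{m_0}(g)\ne0$.

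By \eqref{nbhd}, $g$ is a detecting form. Its level is $M_1p^2$, where $M_1$ is supported on $\Sigma$ and depends only on $\mc C$. Its character at $p$ is $\psi^{\pm1}(\frac\cdot p)$. The lattices occurring in it have sign $\chi_S(r)$ at each $r\,\|\,m$.

Suppose that $b$ is a product of distinct primes dividing $m_0$ exactly once. Then $T_bg\ne0$. So Lemma~\ref{span}(a) gives
\begin{equation}\label{reduce}
L'\in\mc S^*(\mc C)\quad\text{with}\quad d(L')=\mk e\,b\,r_1r_2.
\end{equation}

\begin{lem}\label{inertia}
For $g=g(L,p)$, an inertia group of $E_g$ at $p$ is generated by an element $\gamma$ of order at most $4\,\mathrm{ord}(\psi)$ with $T_\gamma=0$.
\end{lem}
\begin{proof}
Let $f$ be a newform occurring in the lift of $g$. Its local representation at $p$, restricted to a conjugate of $\SL(\Z_p)$, contains a constituent of the Weil representation of $\SL(\Z/p)$. These constituents have dimension $(p\pm1)/2$. So up to twist the local representation has depth zero. It is either a principal series whose characters differ by $(\frac\cdot p)$ on the units, or a supercuspidal attached to a character $\vartheta$ of $\FF_{p^2}^\times$ with $\vartheta^{p-1}$ of order $2$.

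In both cases inertia has projective image of order $2$ under $\rho_f$, by local-global compatibility \cite{Ca}. Its determinant is given by $\psi^{\pm1}(\frac\cdot p)$. So inertia acts tamely, and a generator satisfies $T_\gamma=0$ and $\gamma^2=-\delta_\gamma$.
\end{proof}

\subsection{Neighbours}
Let $V=L\otimes\Q$, and let $\mc A$ be the space of smooth $\FF$-valued functions on $\SO(V)\backslash\SO(V)(\mathbf A_f)$. It contains $\Phi_L\colon u\mapsto a(uL)$. Let $\mc A^{\rm sp}$ be the subspace of functions which factor through the spinor norm. If $L_r$ is the orthogonal sum of a hyperbolic plane with basis $x,y$ and a complement, let $s_r\in\SO(V_r)$ send $x,y$ to $rx,r^{-1}y$ and fix the complement. It acts on $\mc A$ by right translation, and its spinor norm is $r$.

\begin{lem}\label{ihara}
If $\Phi\in\mc A$ and $(1\pm s_r)\Phi\in\mc A^{\rm sp}$, then $\Phi\in\mc A^{\rm sp}$.
\end{lem}
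\begin{proof}
The stabiliser in $\SO(V_r)$ of the line through $\Phi$ in $\mc A/\mc A^{\rm sp}$ is open and unbounded. By a theorem of Tits \cite{Pr}, it contains the spinor kernel $O'(V_r)$. This group is perfect, so it fixes $\Phi$ modulo $\mc A^{\rm sp}$. Then $u\mapsto u\Phi-\Phi$ is a homomorphism from $O'(V_r)$ to $\mc A^{\rm sp}$, and so is zero. Now apply strong approximation for the spin group \cite[\S104]{OM}.
\end{proof}

\begin{lem}\label{add}
Let $L$ be admissible for $\mc C$, with all prime divisors of $d(L)$ in $\Sigma$. Let $b$ be square-free and prime to $\Sigma$, and suppose that $\prod_{r\mid b}(1+s_r)\Phi_L\ne0$. Then there is $L'\in\mc S(\mc C)$ with $d(L')\ll b^{O(1)}$ and $r\,\|\,d(L')$ for all $r\mid b$.
\end{lem}
\begin{proof}
Replacing $L$ by a lattice in its genus, we may assume that $\sum_Ja(s_JL)\ne0$. Here $J$ runs over the sets of primes dividing $b$, and $s_J=\prod_{r\in J}s_r$. Choose a primitive $v\in\Hom(L,\Z)$, of size $\ll b^{O(1)}$, which is congruent modulo $r^2$ to $(\,\cdot\,,rx+y)$ for every $r\mid b$. Put $S=\ker v$ and $L=S+\Z(\mu+z)$. Then $d(S)\ll b^{O(1)}$ and $r\,\|\,d(S)$. The reflection in $z$ takes $L_r$ to $s_rL_r$. So $s_JL$ is obtained from $L$ by changing the sign of $\mu_r$ for $r\in J$.

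Restrict $t$ as in \eqref{nbhd} at the primes of $\Sigma$, and let the $\mu_r$ with $r\mid b$ vary. The part of this family which is even in every $\mu_r$ is non-zero. Apply Lemma~\ref{weil}(a) to one prime after another, each time keeping only the terms where $t$ is a unit at that prime. We obtain a non-zero form of level $\ll b^{O(1)}$, with $\mu_r=0$ and $v_r(t)=0$ for all $r\mid b$. By Sturm's bound it has a non-zero coefficient with $t\ll b^{O(1)}$.

The corresponding lattice $L'$ has $r\,\|\,d(L')$ for $r\mid b$. It is unimodular at the other primes outside $\Sigma$ which divide $d(S)$. At the remaining primes outside $\Sigma$ it contains the unimodular lattice $S$. So it is admissible.
\end{proof}

From now on we fix $L_0$ with $a(L_0)\ne0$. Let $\Sigma_0$ consist of the primes which divide $6\ell N$ or whose square divides $d(L_0)$. Let $\mc C_0$ be the class of $L_0$ at $\Sigma_0$. Put
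\[
E_0=\Q(\sqrt{-1},\sqrt q\mid q\in\Sigma_0),\qquad\mc G_0=\Gal(E_0/\Q),\qquad\mc G=\mc G_0\times\{\pm1\}.
\]
Let $L$ be admissible for $\mc C_0$. A prime $r\notin\Sigma_0$ with $r\,\|\,d(L)$ has the \emph{label} $(\Fr_r,\varepsilon_r(L))\in\mc G$. Let $Y(L)\subset\mc G_0$ be the subgroup generated by the $\Fr_r$ for these primes.

Products of reflections show that the spinor norms of $\SO(L_q)$, for $q\notin\Sigma_0$, include all units, and include all of $\Q_q^\times$ if $q\,\|\,d(L)$. By class field theory, the spinor genera in the genus of $L$ are therefore indexed by a quotient of $\mc G_0/Y(L)$. For $r\notin\Sigma_0$ not dividing $d(L)$, the element $s_r$ acts on them through $\Fr_r$.

For a refinement $\mc C$ of $\mc C_0$, let $X(\mc C)$ be the set of labels of the primes $r\notin\Sigma$ dividing $d(L)$, as $L$ runs over $\mc S^*(\mc C)$. Choose $L_1\in\mc S^*(\mc C_0)$ with $Y=Y(L_1)$ of maximal order. Among all such choices, take one for which $X=X(\mc C_0[L_1])$ is minimal. Put $\mc C=\mc C_0[L_1]$. Passing to a refinement $\mc C[L]$ changes neither $Y$ nor $X$. So the next proposition holds for every such refinement too. Moreover, by refining repeatedly we can realise any finite list of labels from $X$ in a single lattice.

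\begin{prop}\label{class}
(a) We have $[\mc G_0:Y]\le2$. We have $Y=\mc G_0$ unless $\Phi_{L_0}$ is a linear combination of non-trivial characters of the spinor norm.

(b) Let $b$ be a product of distinct primes $r\notin\Sigma$ with $\Fr_r\in Y$. Then there is $L\in\mc S(\mc C)$ with $d(L)\ll b^{O(1)}$ and $r\,\|\,d(L)$ for all $r\mid b$.

(c) For $g=g(L,p)$ with $L\in\mc S(\mc C)$, we have $T_\sigma=0$ unless $(\sigma|_{E_0},\chi_S(\sigma))\in X$.

(d) The set $X$ is a subgroup of $Y\times\{\pm1\}$.
\end{prop}
\begin{proof}
(a) Let $r\notin\Sigma$ and $\Fr_r\notin Y$. By Lemma~\ref{add}, \eqref{reduce} and the maximality of $Y$, we have $(1+s_r)\Phi_{L_1}=0$. By Lemma~\ref{ihara}, $\Phi_{L_1}\in\mc A^{\rm sp}$. Every element of $\mc G_0\setminus Y$ then acts on it by $-1$, so the index is at most $2$.

For the second claim, take a set of primes outside $\Sigma_0$, not dividing $d(L_0)$, whose Frobenius elements generate $\mc G_0$. If $\Phi_{L_0}\notin\mc A^{\rm sp}$, then $\prod(1+s_r)\Phi_{L_0}\ne0$ by Lemma~\ref{ihara}. If $\Phi_{L_0}\in\mc A^{\rm sp}$, the product is a non-zero multiple of the projection of $\Phi_{L_0}$ to the trivial character. Now use Lemma~\ref{add} and \eqref{reduce}.

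(b) If $\Phi_{L_1}\notin\mc A^{\rm sp}$, use Lemma~\ref{ihara} again. Otherwise $s_r\Phi_{L_1}=\Phi_{L_1}$ for $r\mid b$. In both cases Lemma~\ref{add} applies.

(c) If $T_\sigma g\ne0$, Lemma~\ref{span}(a) gives distinct primes with $a_{rr_1r_2}(g)\ne0$, where $r$ has the same Frobenius class as $\sigma$ in $E_gE_0(\sqrt{p},\sqrt D)$. So the label of $r$ lies in $X$.

(d) The inclusion follows from the maximality of $Y$, and $1\in X$ by (c). Given two labels in $X$, take $L\in\mc S^*(\mc C)$ with distinct primes $r,r'\notin\Sigma$ carrying them. For $g=g(L,p)$ we have $T_rT_{r'}g\ne0$. By \eqref{pseudo} and (c), the product of the labels lies in $X$.
\end{proof}

\subsection{The solvable case}
We call $\mc C$ \emph{solvable} if, for every $g=g(L,p)$ with $L\in\mc S(\mc C)$, the field $E_g$ is abelian over a subfield $K_g$ of degree at most $2$, and $T_\sigma=0$ outside $G_{K_g}$.

\begin{lem}\label{solv}
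The class $\mc C$ is solvable if $X\ne\mc G$. It is also solvable if $a$ is constant on each genus of admissible lattices.
\end{lem}
\begin{proof}
Suppose that $X\ne\mc G$. The map $\sigma\mapsto(\sigma|_{E_0},\chi_S(\sigma))$ is onto $\mc G$, because $\chi_S$ is ramified at $p$. So a non-trivial character of $\mc G/X$ defines a quadratic field. Apply Proposition~\ref{class}(c) and Lemma~\ref{field}(b).

Suppose now that $a$ is constant on genera. Take a second sublattice $S'\subset L$ with $d(S')=Dp'$, $p'\ne p$, and form $g'=g(L,p')$ with the trivial character. Let $m\equiv m_0\bmod M_0$ be square-free and prime to $pp'$, with $\chi_S(r)=\chi_{S'}(r)$ for all $r\mid m$. The last condition holds also for all $r\mid m_0$. So quadratic reciprocity shows that $m/m_0$ is a square modulo $p$ if and only if it is one modulo $p'$. In that case the lattices contributing to $a_m(g)$ and $a_m(g')$ have the same completions at $\Sigma$, the same discriminant and the same signs. They therefore lie in one genus. Hence
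\[
a_m(g)=a_m(g')\cdot\tfrac12\sum_{\nu^2m_0\equiv m\,(p)}\psi(\nu).
\]
This holds trivially for $m\not\equiv m_0\bmod M_0$ as well.

Let $H=\ker\chi_S\chi_{S'}$. It maps onto $\Gal(E_g/\Q)$, since $p'$ is unramified in $E_g$. Take $m$ to be a product of three primes with Frobenius elements in $H$. By Lemma~\ref{span}(a), for $\sigma\in H$ the operator $T_\sigma$ on $Ag$ depends only on the restriction of $\sigma$ to $E_{g'}(\zeta_p)$.

Let $\gamma$ be an inertia element at $p$ as in Lemma~\ref{inertia}. Each commutator $[\gamma,\sigma']$ with $\sigma'\in G$ lies in $H$ and is trivial on $E_{g'}(\zeta_p)$. So $T_{[\gamma,\sigma']\sigma}=T_\sigma$ for all $\sigma\in H$, and hence for all $\sigma\in G$. Thus $\gamma$ is central in $\Gal(E_g/\Q)$, and Lemma~\ref{field}(c) applies.
\end{proof}

\begin{prop}\label{count}
If $\mc C$ is solvable, the number of $d(L)\le x$ with $L\in\mc S^*(\mc C)$ is $\gg x$ when $Y=\mc G_0$, and $\gg x/\sqrt{\log x}$ otherwise.
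\end{prop}
\begin{proof}
We first prove that one prime factor can be exchanged for many others.

\smallskip
\emph{Claim.} Let $L\in\mc S^*(\mc C)$, let $r\notin\Sigma$ divide $d(L)$, and let $y\ge(2d(L))^{C}$ with $C$ large. Then for $\gg y/\log y$ primes $r'\le y$ there is $L'\in\mc S^*(\mc C)$ with $d(L')=d(L)r'/r$.

\smallskip
Let $\Delta$ be a large fixed power of $2d(L)$, and take the primes $p\le\Delta$ of Lemma~\ref{hyperplane}(b). Discard the at most $\Delta^{0.9}$ primes with $2^{v_2(p-1)}>\Delta^{0.1}$. Write $E_p,K_p$ for the fields of $g(L,p)$, and put $\varrho_p=1/[E_p:\Q]$.

The field $K_p$ has discriminant $\ll p$. By Lemmas~\ref{field}(a) and \ref{inertia}, $E_p/K_p$ has bounded conductor at $\Sigma$. At each of the at most two primes above $p$ it is tame, with inertia of order $\ll\Delta^{0.1}$. Since the class number of $K_p$ is $\ll\Delta^{1/2}\log\Delta$, we get $\varrho_p\gg\Delta^{-3/4}$.

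For $p\ne p'$, the field $E_p\cap E_{p'}$ is unramified outside $\Sigma$, has bounded ramification, and is abelian over a field of degree at most $2$. So it has bounded degree, and $[E_pE_{p'}:\Q]\gg(\varrho_p\varrho_{p'})^{-1}$.

Suppose that $E_p/K_p$ has an exceptional zero $\beta_1>1-1/\log y$. By Stark \cite{St}, it is a zero of the $L$-function of a quadratic subfield of $E_p$. For large $C$ this subfield is not among the finitely many unramified outside $\Sigma$, so it is ramified at $p$. By the Landau--Page theorem, at most one $p$ is affected, and we discard it. From the remaining primes we can select a set with $1\le\sum\varrho_p\le2$.

Let $\mc P_p$ be the set of primes $r'\le y$, outside $\Sigma$ and not dividing $p\,d(L)$, which have the same Frobenius class as $r$ in $E_p$. For these primes $T_{r'}=T_r$. So $g(L,p)$ has a non-zero coefficient at $m_0r'/r$, and $r'$ has the required property. Since $T_r\ne0$, the prime $r$ splits in $K_p$. So \eqref{cheb} applies to $E_p/K_p$ and to $E_pE_{p'}/K_pK_{p'}$. The conjugacy classes have at most two and four elements, and we get
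\[
\#\mc P_p\asymp\varrho_p\,\frac y{\log y},\qquad\#(\mc P_p\cap\mc P_{p'})\ll\varrho_p\varrho_{p'}\frac y{\log y}\quad(p\ne p').
\]
By Cauchy--Schwarz, $\#\bigcup\mc P_p\gg y/\log y$. This proves the claim.

Now let $\eta>0$ be small, and let $b\le x^\eta$ be as in Proposition~\ref{class}(b). Apply \eqref{reduce} to the lattice given there, with $p\ll b^{O(1)}$. The elements $\sigma_1,\sigma_2$ of Lemma~\ref{span}(a) lie in $G_{K_g}$. So by \eqref{cheb} we may take $r_1,r_2\ll b^{O(1)}$. This gives $L\in\mc S^*(\mc C)$ with $d(L)=\mk ebr_1r_2\ll b^{O(1)}$.

Let $C'$ be a large constant, independent of $\eta$. By the claim and partial summation, $r_1$ can be replaced by primes $r_1'\in(x^{C'\eta},x^{2C'\eta}]$ with $\sum1/r_1'\gg1$. For each of these, if $\eta$ is small enough, the claim lets us replace $r_2$ by $\gg x/(br_1'\log x)$ primes $r_2'\in(x^{1/2},x/(\mk ebr_1')]$. The numbers $\mk ebr_1'r_2'$ are distinct. Their number is
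\[
\gg\frac x{\log x}\sum_b\frac1b\gg\frac x{\log x}(\log x)^{1/[\mc G_0:Y]}.\qedhere
\]
\end{proof}

\subsection{Invariance on genera}

\begin{prop}\label{genus}
Let $(n,\ell)\ne(3,3)$ and $X=\mc G$. Suppose there is $\alpha_0>0$ such that $\alpha(\bar\rho)\ge\alpha_0$ for every $\bar\rho$ occurring in a detecting form for $\mc C_0$. Then $\mc C$ has a refinement for which $a$ is constant on each genus of admissible lattices.
\end{prop}

\begin{proof}
Let $\mc R$ be a finite non-empty set of primes outside $\Sigma_0$, each with a sign $\varepsilon_r$ and hence a label. Let $W_r$ be the $\Q_r$-space of dimension $n-1$ which contains a unimodular lattice of sign $\varepsilon_r$.

A \emph{$j$-datum} consists of a lattice $L\subset V$ and isometries $(W_r\oplus\Q_rz,Q_{t_r})\to V_r$ for $r\in\mc R$. We require that $L$ satisfies the conditions of admissibility for $\mc C_0$ outside $\mc R$, and that it has sign $-1$ at $j$ or more primes outside $\Sigma_0\cup\mc R$.

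Given a datum and $\Z_r$-lattices $\Lambda_r\subset W_r\oplus\Q_rz$, replace each $L_r$ by the image of $\Lambda_r$ and evaluate $a$. Extend this linearly to tensor products of formal combinations of lattices. We call such a tensor \emph{$j$-negligible} if there are thresholds $c_r$ such that its value is $0$ for all $j$-data with $v_r(t_r)\ge c_r$ for all $r\in\mc R$.

\smallskip
\emph{Step 1: translation.} For $\phi\in\Hom(W_r,\Q_r)$, let $u_\phi$ fix $z$ and send $y\in W_r$ to $y+\phi(y)z$. Then $u_\phi$ takes negligible tensors to negligible tensors, and only the threshold $c_r$ changes.

To see this, write $\phi=(y_\phi,\cdot\,)$. The map given by $y\mapsto\phi(y)z$ and $z\mapsto-2ty_\phi$ is skew for $Q_t$. Its Cayley transform is an isometry of $Q_t$ which tends to $u_\phi$ as $t\to0$. For small $t$ it moves the finitely many lattices involved exactly as $u_\phi$ does, and we can absorb it into the datum.

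Fix a large integer $\lambda$. For $r\in\mc R$ choose a unimodular $S_r\subset W_r$ and $w\in S_r$ with $Q(w)$ a unit. Put $\phi_w=(w,\cdot\,)/(w,w)$ and
\[
\xi_r=[\Lambda(S_r,x\phi_w)]-[\Lambda(S_r,(x+x')\phi_w)],\qquad v_r(x)=1-\lambda,\quad v_r(x')=0.
\]
Suppose that $\xi=\otimes\,\xi_r$ is $j$-negligible for all these choices. We have $u_\phi\Lambda(S_r,\phi')=\Lambda(S_r,\phi+\phi')$, and the $x'\phi_w$ generate $\Hom(S_r,\Z_r)$ modulo $r$. So, at any of the primes $r\in\mc R$, we may replace $\xi_r$ by
\begin{equation}\label{flatdiff}
[\Lambda(S_r,\phi)]-[\Lambda(S_r,0)],\qquad\phi\in\Hom(S_r,\Z_r),
\end{equation}
and the tensor remains $j$-negligible.

\smallskip
\emph{Step 2: the values of $\xi$ are coefficients of a dihedral form.} Take a datum with $v_r(t_r)\ge4\lambda$ for all $r\in\mc R$. Apply Lemma~\ref{hyperplane}(a), with $\Sigma_0\cup\mc R$, to the lattice with completions $\Lambda(S_r,0)$. We get $S$ with $d(S)=Dp$ and $D$ supported on $\Sigma_0$. Nearby hyperplanes differ by an isometry near $1$. So, after multiplying $x,x'$ by a unit, we may assume that the datum comes from a rational decomposition $V=W\perp\Q z$ with $W=S\otimes\Q$.

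The value of $\xi$ is then a coefficient of the form $f$ obtained from $h[\xi]$ by restricting $t$ as in \eqref{nbhd} at $\Sigma_0$, and to $v_r(t)\ge4\lambda$ at $\mc R$. All the lattices involved meet $W$ in the same sublattice $S^\lambda$. At each $r\in\mc R$ it has the shape in Lemma~\ref{weil}(b). After rescaling, $\xi_r$ forms the difference of the components $h_u$ and $h_{u\omega}$, where $u$ is a unit and $\omega$ has order $r$ in $(\Z/r^\lambda)^\times$.

We claim that, for $\lambda$ large in terms of $\alpha_0$, every $\bar\rho$ occurring in $f$ is irreducible and induced from a quadratic field $K\subset E_0(\sqrt p)$ in which all $r\in\mc R$ split.

First, $\alpha(\bar\rho)\ge\alpha_0$. By Lemma~\ref{weil}(b), $f$ lies in the span of the $\prod_{r\in\mc R}\SL(\Q_r)$-translates of the components whose index is a generator at every $r\in\mc R$. The lattices occurring in those components are unimodular at $\mc R$ and at $p$. So, after rescaling, they are detecting forms for $\mc C_0$. For good primes $q$, the operator $T_q^2/\delta_q$ belongs to the Hecke algebra of $\SL(\Q_q)$. It therefore commutes with the translations and the rescalings. So the function $\mathrm{tr}^2/\det$ of $\bar\rho$ is also that of a system occurring in a detecting form, and the two have the same $\alpha$.

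Secondly, $h_u$ has level $\Gamma_1(r^{2\lambda})$ at $r$, and $h_{u\omega}$ is its image under $\langle\omega\rangle^{\pm1}$. Our restriction on $t$ includes the application of $U_r^{2\lambda+1}$, up to rescaling. In characteristic zero, this kills the contribution of every newform of level divisible by $r$ whose $r$-th coefficient is zero. So $\bar\rho$ lifts to a newform whose character $\psi_r$ at $r$ has $\psi_r(\omega)\ne1$, and whose $r$-th coefficient is non-zero. Inertia at $r$ acts on the Galois representation of such a form by $1\oplus\psi_r$ \cite{Ca}. Thus wild inertia has an element of projective order $r^{\lambda-1}$ under $\bar\rho$.

By Dickson's classification, the projective image of $\bar\rho$ is cyclic, or dihedral, or $\mathrm{PSL}_2$ or $\mathrm{PGL}_2$ of a field with $\gg r^{\lambda-1}$ elements. Except in the dihedral case, the proportion of involutions is $\ll r^{1-\lambda}$, contradicting $\alpha(\bar\rho)\ge\alpha_0$. So $\bar\rho$ is induced from a quadratic field $K$. Wild inertia at $r$ lies in $G_K$, and the decomposition group preserves both of its eigenlines. Hence $r$ splits in $K$. As $K$ is then unramified outside $\Sigma_0\cup\{p\}$, the claim follows.

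\smallskip
\emph{Step 3: if the labels of $\mc R$ generate $\mc G$, then $\xi$ is $0$-negligible.} The map $\sigma\mapsto(\sigma|_{E_0},\chi_S(\sigma))$ identifies $\Gal(E_0(\sqrt p)/\Q)$ with $\mc G$, and takes $\Fr_r$ to the label of $r$. So no field $K$ as in Step 2 exists, and $f=0$. The thresholds are $c_r=4\lambda$.

\smallskip
\emph{Step 4: the case $n=3$.} Let $\ell\ge5$, and suppose that the labels of $\mc R$ generate $\mc G_0\times\{1\}$. Let $\mc V$ be the finite-dimensional space of reductions of forms in $M^3_k(\Gamma_1(N))$, and put $n_0=\dim\mc V$. We show that $\xi$ is $3n_0$-negligible.

Now $K=\Q(\sqrt{-d(S)})$ for every $\bar\rho$ occurring in $f$. Let $M$ be a common multiple of $\ell N$, of $d(S^\lambda)$, of the level of $f$, and of the moduli of the restrictions on $t$. In this step $r,r'$ denote large primes congruent to $-1$ modulo $M$. For these, $W_r$ is anisotropic and $\delta_r=-1$.

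Let $\TT_r$ be the Hecke operator of $\mathrm{diag}(r^{-1},1,1,r,1,1)$ on $\mc V$. Its cosets are of three kinds. Two kinds correspond to the sublattices and the overlattices of index $r$. Their coefficients $r^{4-k}(-1)^k$ and $r^k(-1)^k$ are $1$ in $\FF$. The third kind consists of the translations by $r^{-1}$ times a symmetric matrix of rank one modulo $r$. These contribute $r\,i(L)-(r^2+r+1)$, where $i(L)$ is the number of isotropic lines in $L/rL$. So in $\FF$,
\begin{equation}\label{hecke}
a_{F'|\TT_r}(L)=\sum_{[L:L']=r}a_{F'}(L')-(1+i(L))\,a_{F'}(L)+\sum_{[L'':L]=r}a_{F'}(L'').
\end{equation}
For $F'\in\mc V$, define $f_{F'}$ and $O_{F'}(S')$ as before, with $F'$ in place of $F$ and with $\xi$ at the primes of $\mc R$. Apply \eqref{hecke} to $L_r=S_r+\Z_rz$. Here $i(L)=r+1$ if $r\nmid t$, and $i(L)=1$ if $r\mid t$. The lattices $S_r+\Z_rr^{\pm1}z$ give $f_{F'}|U_r^2$ and $f_{F'}|B_r^2$, because $r$ acts as $-1$ on the discriminant group of $S^\lambda$ and $-1$ is an isometry of $W$. The other sublattices give the $O_{F'}(S')$, and the other overlattices are not integral. Since $T_r=U_r-B_r$, we obtain
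\begin{equation}\label{heckef}
f_{F'|\TT_r}=T_r^2f_{F'}+\sum_{S'}O_{F'}(S').
\end{equation}

The labels of $\mc R\cup\{r\}$ generate $\mc G$. By Step 3 and \eqref{flatdiff}, the system of forms underlying $f_F$ is therefore flat at $r$.

The same is true for $F|\TT_{r'}$ with $r'\ne r$. To check it, apply $\xi$ and a difference \eqref{flatdiff} at $r$, and restrict $t$ to lie beyond the thresholds. The result vanishes on all lattices of corank at most $1$ at $r'$. The only other lattices in \eqref{hecke} belong to the families $(h_x)$ of the sublattices of index $r'$ in $S_{r'}$. In such a family $h_x=0$ for generators $x$, since those lattices are unimodular. By Lemma~\ref{weil}(b), the $h_x$ with $x\in\Z/r'$ are all equal, and hence spherical. But $h_0$ has no coefficient with $t$ a unit, since those lattices have corank $1$. So the family vanishes by Lemma~\ref{basic}(a). Repeating this, we get flatness at $r$ for $F|\TT_{r'_1}\cdots\TT_{r'_i}$, whenever the primes are distinct and different from $r$.

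The $\TT_r$ lie in a finite set of operators. After discarding finitely many $r$, each of them occurs infinitely often. So flatness holds for all $F'\in\mathbb TF$, where $\mathbb T$ is the algebra they generate. By \eqref{heckef} and Lemma~\ref{anis},
\[
T_r^3f_{F'}=T_rf_{F'|\TT_r}\qquad(F'\in\mathbb TF).
\]

Let $\tilde A$ be the commutative algebra generated by $\mathbb T$ and the elliptic Hecke operators, acting on the module generated by the linear map $F'\mapsto f_{F'}$. Localise it at a system $\bar\rho$ occurring in $f$. In this algebra $T_r^3=T_r\TT_r$, and $T_r$ is nilpotent because $r$ is inert in $K$. Let $\mk n$ be the radical of $\mathbb T$, so that $\mk n^{n_0}=0$. In each local factor of $\tilde A/\mk n\tilde A$, the operator $\TT_r$ is a scalar, and therefore $T_r^3=0$.

On such a factor, $T_\sigma$ is the trace of a representation, because $\bar\rho$ is irreducible \cite{Ro}. Apply Lemma~\ref{cube} with $H=G_{\Q(\zeta_M)}$ and $\sigma_0$ a complex conjugation. The group $H$ contains the commutator subgroup, so it has an element of large projective order. We conclude that the ideal $I$ generated by the $T_\sigma$ with $\sigma\notin G_K$ satisfies $I^3\subset\mk n\tilde A$. Hence $I^{3n_0}f=0$.

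For a $3n_0$-datum, the exponent of the relevant coefficient of $f$ is exactly divisible by $3n_0$ good primes inert in $K$. So this coefficient vanishes.

\smallskip
\emph{Step 5: conclusion.} Since $X=\mc G$, we can refine $\mc C$ so that its lattices are exactly divisible, in discriminant, by a set $\mc R$ of primes with prescribed labels. For $n\ge5$, let the labels generate $\mc G$. For $n=3$, let them generate $\mc G_0\times\{1\}$, and include $3n_0$ further primes of sign $-1$ in the refinement. In both cases $W_r$ is isotropic for $r\in\mc R$.

Let $L$ be admissible for the refined class, and write $L_r=\Lambda(S_r,0)$ with $v_r(r^2t_r)=1$ for $r\in\mc R$. Choose a rational hyperplane as in Step 2. For $n=3$, restrict $t$ so that the further primes divide the discriminant exactly once. By Steps 3 and 4, every tensor product of differences \eqref{flatdiff} gives a form which vanishes beyond the thresholds.

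Apply Lemma~\ref{hyp} at one prime of $\mc R$ after another, keeping the restrictions on $t$ at the other primes. We find that $\prod_{r\in\mc R}(1-s_r)\Phi_L$ vanishes at the identity, where $s_r$ takes $S_r$ to $\tilde S_r$. The same holds for every lattice in the genus of $L$, so this function is zero. By Lemma~\ref{ihara}, $\Phi_L\in\mc A^{\rm sp}$. Finally $Y(L)=\mc G_0$, so the genus is a single spinor genus and $\Phi_L$ is constant.
\end{proof}

\subsection{Quantitative results: Siegel modular forms}

\begin{thm}\label{main}
Let $n\ge3$ be odd, and let $\ell$ be an odd prime with $(n,\ell)\ne(3,3)$. Let $F\in M_k^n(\Gamma_1(N))$ have its Fourier coefficients in the ring of integers of a number field, and be non-singular modulo a prime $\mk l\mid\ell$. Then the following hold for large $x$ and every $\epsilon>0$.

(a) If $F$ is not of spinor type $\bmod\,\mk l$, then $\#\pi_F(x)\gg_{\epsilon}x/(\log x)^\epsilon$.

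(b) If $F$ is of spinor type $\bmod\,\mk l$, then $\#\pi_F(x)\asymp x/\sqrt{\log x}$.

(c) If $a_F(T_0)\not\equiv0\bmod\mk l$ for some $T_0$ with $d(T_0)$ odd and square-free, then $\#\Pi_F(x)\gg_{\epsilon}x/(\log x)^\epsilon$.
\end{thm}

\begin{proof}
For (a), take $L_0$ in a genus on which the condition defining spinor type fails. The number of spinor genera is a power of $2$, so $\Phi_{L_0}$ is not a combination of non-trivial characters of the spinor norm.

For (c), let $L_0$ be the lattice of $T_0$. Each of its completions, including the one at $2$, is split by a unimodular binary lattice. So all local units are spinor norms, and the genus is a single spinor genus.

In both cases $Y=\mc G_0$ by Proposition~\ref{class}(a). There are three possibilities.
\begin{enumerate}
\item[(i)] $X\ne\mc G$. Then Lemma~\ref{solv} and Proposition~\ref{count} give $\gg x$ discriminants.
\item[(ii)] $X=\mc G$, and the $\alpha(\bar\rho)$ of the detecting forms for $\mc C_0$ are bounded below by a positive number. By Proposition~\ref{genus}, the same two results apply to a refinement of $\mc C$. Again we get $\gg x$ discriminants.
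\item[(iii)] For every $\epsilon>0$, some detecting form for $\mc C_0$ contains a system with $\alpha(\bar\rho)<\epsilon$. Then Lemma~\ref{span}(b) gives $\gg_\epsilon x/(\log x)^\epsilon$ discriminants.
\end{enumerate}
All the discriminants found are products of the $\Sigma_0$-part of $d(L_0)$ with a square-free number prime to $\Sigma_0$. This proves (a) and (c).

In (b), every genus on which $a\ne0$ has more than one spinor genus. Hence $Y\ne\mc G_0$, and so $X\ne\mc G$. The lower bound follows from Lemma~\ref{solv} and Proposition~\ref{count}.

For the upper bound, let $a(L)\ne0$ and take $L$ as $L_0$. Then $d(L)=\mk em$, where $\mk e$ is a divisor of $6\ell N$ times a square-full number, and $m$ is square-free. Since $Y(L)\ne\mc G_0$, all primes dividing $m$ split in one of $O(2^{\omega(\mk e)})$ quadratic fields, each of discriminant $O(\mk e)$. Let $\chi$ be the character of such a field. By \cite[Theorem 01]{HT}, the number of such $m\le y$ is
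\[
\ll\frac y{\log y}\prod_{r\le y,\ \chi(r)=1}\Bigl(1+\frac1r\Bigr)\ll\frac{y\,L(1+1/\log y,\chi)^{1/2}}{\sqrt{\log y}}\ll\frac{y\sqrt{\log3\mk e}}{\sqrt{\log y}}.
\]
The sum of $2^{\omega(\mk e)}\sqrt{\log3\mk e}\,/\mk e$ over our $\mk e$ converges. The terms with $\mk e>\sqrt x$ contribute $O(x^{3/4})$ by the trivial bound. This proves (b).
\end{proof}

\begin{cor}\label{complex}
Let $n\ge3$ be odd and $k\ge(n+3)/2$. Let $F\in M^n_k(\Gamma_1(N))$ have complex coefficients, with $a_F(T_0)\ne0$ for some $T_0$ of odd square-free discriminant. Then $\gg x$ odd square-free $d\le x$ are of the form $d(T)$ with $a_F(T)\ne0$.
\end{cor}
\begin{proof}
The space has a basis with coefficients in $\Z$ \cite{Sh}. Write $F=\sum c_iF_i$, with integral $F_i$ and with the $c_i$ linearly independent over $\Q$. Replacing $F$ by a suitable $F_i$, we may assume that $F$ is integral. Choose $\ell\ge5$ not dividing $a_F(T_0)$. In cases (i) and (ii) above we are done.

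In case (iii), the lift $\tilde g$ of a detecting form contains a newform $f$ whose reduction has $\alpha<1/2$. So $f$ does not have complex multiplication. Its weight is $\kappa\ge2$, and therefore $\sum_{a_r(f)=0}1/r<\infty$. This is \cite[Th\'eor\`eme 15]{Se2} for cusp forms, and is clear for Eisenstein series.

Lemma~\ref{span}(a) holds, with the same proof, in characteristic zero. So $\sum_{(m,M)=1}a_m(f)e(m\tau)$ is a finite linear combination of forms $T_{r_1}T_{r_2}\tilde g$ with $r_1\ne r_2$. A positive proportion of all $m$ are square-free, prime to $M$ and to these primes, and satisfy $a_m(f)\ne0$. For each such $m$, one of the $a_{mr_1r_2}(\tilde g)$ is non-zero.
\end{proof}

\begin{exam}\label{example}
Siegel Eisenstein series of level one give forms as in Theorem~\ref{main}(a) and (c) for all large $\ell$. We construct a form of spinor type for every odd $n\ge3$ and every $\ell>n+2$.

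Let $\Lambda_0$ be the lattice of rank $n+1$ with form $\sum_{i=0}^n17^{2i}x_i^2$. Let $\chi$ be the character of $\Q(\sqrt{17})$ composed with the spinor norm. The spinor norms of $\SO(\Lambda_0\otimes\Z_{17})$ are squares \cite[\S92]{OM}. At the other odd primes they are units up to squares, and $2$ splits in $\Q(\sqrt{17})$. So $\chi$ is a function on the proper classes in the genus of $\Lambda_0$. Put
\[
F=\sum_\Lambda\chi(\Lambda)\,\theta^{(n)}_\Lambda/|\SO(\Lambda)|.
\]
The denominators are prime to $\ell$, and we may clear them.

If $L$ of rank $n$ is embedded in $\Lambda_0\otimes\Q$, Witt's theorem shows that $a_F(L)$ is the sum of $\chi(\Lambda)$ over the lattices $\Lambda\supset L$ in the genus. Hence $a_F(uL)=\chi(u)a_F(L)$ for $u\in\SO(L\otimes\mathbf A_f)$, and $\chi$ is non-trivial on this group. Now let $L$ be spanned by the first $n$ basis vectors. Splitting these off in turn at each prime shows that $\Lambda=\Lambda_0$ is the only possibility, so $a_F(L)=1$. Thus $F$ is non-singular and of spinor type $\bmod\,\ell$.
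\end{exam}

\begin{rmk}\label{open}
We do not know whether the factor $(\log x)^{-\epsilon}$ in Theorem~\ref{main}(a) and (c) can always be removed. It arises only in case (iii). There the fields $E_g$ need not be solvable, and we have no substitute for \eqref{cheb} in a range polynomial in the level of $g$. The pair $(n,\ell)=(3,3)$ is excluded only because Lemma~\ref{cube} divides by $3$.
\end{rmk}

\end{document}
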